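# Exact Blandford–Znajek Magnetospheres in Five Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

In five dimensions the Blandford–Znajek (BZ) process has been treated only for slowly rotating black holes with one spin. We solve the force-free equations exactly on black holes with two equal spins, at every subextremal rotation. A twisted Hopf field reduces the nonlinear equations to one linear wave equation and gives smooth, everywhere magnetically dominated, energy extracting magnetospheres. With a compact extra dimension, or in anti-de Sitter space, the power is steady and is found in closed form. On the asymptotically flat Myers–Perry black hole the extracted energy grows only as $\log t$. The same law governs the vertical jet at first order in the spin, which corrects the steady power previously reported for it.

## 1 Introduction

A spinning black hole threaded by a magnetized plasma loses rotational energy through the BZ process [1]. The plasma is described by force-free electrodynamics (FFE), and for small dimensionless spin $\alpha$ the power scales as

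$$P\sim\alpha^2 .$$

Analytic results beyond this law rest mostly on expansions in $\alpha$ [2]. The closed-form fields known on the full Kerr exterior do not give a regular, magnetically dominated model of extraction [3,4]. Exact models exist in the extremal throat [5] and, without plasma, on the BTZ black hole [6]. In AdS$_4$, extraction has been studied for slow rotation [7] and with strings in place of field lines [8].

Chanson and Rodriguez [9] took the problem to five dimensions. They perturbed a vertical field on the singly spinning Myers–Perry (MP) black hole [10] and reported a steady power $P\propto\alpha^2$ with efficiency $0.30$. They left open whether FFE can extract power from a hole with two angular momenta. We know of no later work that goes beyond their expansion.

Three questions guide this paper. Does the BZ process operate with two spins? Can it be solved at finite rotation? How does the power depend on the size of the extra dimension?

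We answer them for equal spins, with no expansion in the spin. Let $m$ be the mass parameter, $\Omega_H$ the horizon angular velocity and $\Phi$ the magnetic flux. If the extra dimension has asymptotic radius $Z_\infty$, we find an outgoing solution with

$$P=2\Phi^2\Omega_H^2\,\frac{m\,Z_\infty}{(\sqrt m+Z_\infty)^2}.$$

If it is infinite, we find an outgoing solution that has extracted the energy

$$\mathcal E(t)=2\Phi^2 m\,\Omega_H^2\log t+O(\sqrt{\log t})$$

by time $t$. Both solutions are smooth on the future horizon and magnetically dominated throughout the exterior.

The construction borrows several ideas. The Hopf map is a known solution of the Faddeev–Skyrme model on $S^3$ and of its quartic limit [11], whose equations are those of degenerate FFE. Ishii and Murata [12] used a rotating $SU(2)$-invariant potential for source-free Maxwell fields on MP–AdS$_5$. Their unknown is its amplitude, whereas we fix the amplitude and solve for the phase, as in a flat-space rotational Alfvén wave. The language of impedances is that of Macdonald and Thorne [13].

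Section 2 reduces FFE to a wave equation, and Section 3 gives the steady solutions. Section 4 treats asymptotically flat black holes, including the vertical field of [9]. Section 5 discusses the results. The estimates needed in Section 4 are proved in the Appendix.

## 2 FFE for 5D black holes with two spins

We consider a test field obeying

$$dF=0,\qquad J^\mu=\nabla_\nu F^{\mu\nu},\qquad F_{\mu\nu}J^\nu=0 . \tag{1}$$

It is *degenerate* if $F\wedge F=0$ and *magnetically dominated* if $F^2\equiv F_{\mu\nu}F^{\mu\nu}>0$.

On $S^3$, with $0\le\theta\le\pi/2$, introduce the globally smooth $SU(2)$-invariant one-forms

$$e_1+ie_2=e^{i(\phi+\psi)}\big[d\theta+i\sin\theta\cos\theta\,(d\phi-d\psi)\big],\qquad e_3=\sin^2\theta\,d\phi+\cos^2\theta\,d\psi .$$

They are orthonormal on the unit sphere and satisfy

$$d(e_1+ie_2)=2i\,e_3\wedge(e_1+ie_2),\qquad de_3=2e_1\wedge e_2 .$$

The vector dual to $e_3$ is $\xi=\partial_\phi+\partial_\psi$. Our backgrounds have the form

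$$ds^2=N^2(-dt^2+dx^2)+R^2(e_1^2+e_2^2)+Z^2(e_3-W\,dt)^2, \tag{2}$$

where $N,R,Z,W$ depend only on the tortoise coordinate $x$.

For any function $\chi(t,x)$ put

$$n_1+in_2=e^{2i\chi}(e_1+ie_2),\qquad \kappa=e_3+d\chi .$$

Then $dn_1=-2\kappa\wedge n_2$ and $dn_2=2\kappa\wedge n_1$. The *twisted Hopf field* is

$$A=\frac{\Phi}{2\pi}\,n_2,\qquad F=dA=\frac{\Phi}{\pi}\,\kappa\wedge n_1 . \tag{3}$$

It is closed, degenerate and smooth on each sphere, with no current sheet. Let $\nu_1,\nu_2$ be the vectors on $S^3$ dual to $n_1,n_2$. The orbits of $\nu_2$ are great circles, and $\Phi=\oint A$ is the flux through any one of them.

**Theorem 1.** *On any metric (2), the field (3) with $\Phi\neq0$ is force-free if and only if*

$$Z\,\partial_t^2\chi=\partial_x(Z\,\partial_x\chi). \tag{4}$$

*Proof.* Raising indices turns $n_1$ into the divergence-free vector $\nu_1/R^2$. It turns $\kappa$ into a combination of $\partial_t,\partial_x,\xi$ with coefficients depending on $(t,x)$. Cartan's formula gives $\mathcal L_\kappa n_1=-2|\kappa|^2n_2$ and $\mathcal L_\kappa n_2=2|\kappa|^2n_1$. The Lie derivatives of $dt$, $dx$ and $e_3$ along $\kappa$ annihilate $\nu_1$. Hence $[\kappa,\nu_1]=-2|\kappa|^2\nu_2$, and

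$$J=-\frac{\Phi}{\pi}\Big(\big[\kappa,R^{-2}\nu_1\big]+R^{-2}\nu_1\,\nabla\!\cdot\!\kappa\Big)=\frac{\Phi}{\pi}\Big(\frac{2|\kappa|^2}{R^2}\,\nu_2-\nabla\!\cdot\!(R^{-2}\kappa)\,\nu_1\Big).$$

The vector $\nu_2$ lies in the kernel of $F$, so

$$F_{\mu\nu}J^\nu=-\frac{\Phi^2}{\pi^2}\,\nabla\!\cdot\!(R^{-2}\kappa)\;\kappa_\mu .$$

Finally, $\kappa^t=-(\partial_t\chi+W)/N^2$ and $\kappa^x=\partial_x\chi/N^2$, while $\sqrt{-g}$ is $N^2R^2Z$ times the measure of the unit sphere. Thus $\nabla\cdot(R^{-2}\kappa)=0$ is (4). ∎

Define the field angular velocity $\omega=-\partial_t\chi$ and the twist $j=Z\partial_x\chi$. Equation (4) becomes

$$Z\,\partial_t\omega=-\partial_xj,\qquad \partial_tj=-Z\,\partial_x\omega . \tag{5}$$

These are the equations of a transmission line whose impedance is the fibre radius $Z$.

The mixed stress components are $T^x{}_b=\Phi^2\kappa^x\kappa_b/(\pi R)^2$ for $b=t,\xi$. Integrating over a sphere gives the outward fluxes of energy and of total angular momentum,

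$$P=2\Phi^2\omega j,\qquad L_\xi=2\Phi^2 j . \tag{6}$$

The field invariant is

$$F^2=\frac{2\Phi^2}{\pi^2R^2Z^2}\,\frac{\mathcal D}{N^2},\qquad \mathcal D=N^2+j^2-Z^2(W-\omega)^2 . \tag{7}$$

### 2.1 Event horizon and ergoregion

The equal-spin MP black hole with AdS radius $\ell$ is [10,14]

$$ds^2=-\Big(1+\frac{r^2}{\ell^2}\Big)dt^2+\frac{dr^2}{G}+r^2(e_1^2+e_2^2+e_3^2)+\frac{m}{r^2}(dt-a\,e_3)^2, \tag{8}$$

$$G=1+\frac{r^2}{\ell^2}-\frac{m(1-a^2/\ell^2)}{r^2}+\frac{ma^2}{r^4}.$$

It has the form (2) with

$$R=r,\qquad Z^2=r^2+\frac{ma^2}{r^2},\qquad W=\frac{ma}{r^2Z^2},\qquad N^2=\frac{r^2G}{Z^2},\qquad dx=\frac{Z\,dr}{rG}.$$

We take $a>0$ and assume that the largest root $r_H$ of $G$ is simple. We write $Z_H=Z(r_H)$ and $\Omega_H=W(r_H)$.

In the asymptotically flat case $\ell=\infty$, subextremality means $\alpha\equiv a/\sqrt m<1/2$, and

$$r_H^2=\frac m2\big(1+\sqrt{1-4\alpha^2}\big),\qquad Z_H=\sqrt m,\qquad \Omega_H=\frac a{r_H^2},\qquad N^2=1-\frac m{Z^2}. \tag{9}$$

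The ergosurface is at $r^2=m$. Since $r_H^4>ma^2$, in the exterior *$Z$ increases and $ZW=ma/(r^2Z)$ decreases* with $r$.

### 2.2 Boundary conditions

The coordinates $v=t+x$, $\tilde\phi=\phi+\int W dx$, $\tilde\psi=\psi+\int Wdx$ and $r$ are regular on the future horizon. In them, (3) keeps its form with $\chi$ replaced by $\tilde\chi=\chi-\int Wdx$. The field is therefore smooth there when $\tilde\chi$ is a smooth function of $(v,r)$.

For constant $\omega$ and $j$,

$$\tilde\chi=-\omega v+\int\Big(\frac jZ+\omega-W\Big)dx .$$

Because $dx/dr$ has a simple pole at $r_H$, smoothness is equivalent to the Znajek condition

$$j=Z_H(\Omega_H-\omega). \tag{10}$$

Suppose that $Z\to Z_\infty<\infty$ as $x\to\infty$. Then $j+Z\omega$ and $j-Z\omega$ are the outgoing and incoming amplitudes of (5) at infinity. The absence of incoming waves means

$$j=Z_\infty\,\omega , \tag{11}$$

the analogue of matching to Michel's wind in [1]. When $Z$ is unbounded we instead require the field to be undisturbed ahead of an outgoing wavefront.

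## 3 Steady FFE solutions in rotating 5D backgrounds

Any constants $\omega,j$ solve (5). Imposing (10) gives the exact solution

$$\chi=-\omega t+Z_H(\Omega_H-\omega)\int\frac{dx}{Z},\qquad P=2\Phi^2Z_H\,\omega\,(\Omega_H-\omega). \tag{12}$$

The field rotates rigidly along $X=\partial_t+\omega\xi$, and its fluxes are constant. It extracts energy exactly when $0<\omega<\Omega_H$. It remains to check magnetic dominance.

### 3.1 Myers–Perry black holes

**Theorem 2.** *On the background (8), the solution (12) has*

$$\mathcal D=(r^2-r_H^2)\left[\frac1{\ell^2}-\omega^2+\frac{m(1-a\omega)^2}{r_H^2\,r^2}\right]. \tag{13}$$

*For finite $\ell$ and $0<\omega<\min(\Omega_H,1/\ell)$, it extracts energy and is magnetically dominated on and everywhere outside the horizon. For $\ell=\infty$ and $0<\omega<\Omega_H$, it is magnetically dominated precisely for $r<r_c=\sqrt m\,(1-a\omega)/(\omega r_H)$.*

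*Proof.* By (2), $|X|^2=Z^2(W-\omega)^2-N^2$, so $\mathcal D=j^2-|X|^2$. By (10), $j^2$ is the horizon value of $|X|^2$. By (8),

$$|X|^2=-1+(\omega^2-\ell^{-2})\,r^2+\frac{m(1-a\omega)^2}{r^2}.$$

Subtracting gives (13). The claims follow from (7), since $N^2$ has a simple zero at $r_H$. ∎

In AdS the power is absorbed by the rotating boundary value of $A$, which acts as a load and sets $\omega$. In flat space the steady solution can feed only a load placed inside $r_c$. We return to the unloaded problem in Section 4.

### 3.2 Kaluza–Klein black holes

The vacuum black hole of Dobiasch and Maison, in the form given by Wang [15] and with the radial coordinate of (8), is

$$ds^2=-dt^2+\frac{\lambda^2dr^2}{G}+r^2\big[\lambda(e_1^2+e_2^2)+e_3^2\big]+\frac m{r^2}(dt-a\,e_3)^2,\qquad \lambda=\frac{r_\infty^4\,G(r_\infty)}{(r_\infty^2-r^2)^2}. \tag{14}$$

Here $G$ is taken at $\ell=\infty$, and $r_H<r<r_\infty$. As $r\to r_\infty$, the geometry approaches a circle bundle over four-dimensional Minkowski space. The circle has radius $Z_\infty=Z(r_\infty)>\sqrt m$.

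The functions $N,Z,W$ of $r$ are those of the flat MP hole. Let $N_\infty,W_\infty$ be their values at $r_\infty$. We pass to the asymptotic rest frame by shifting $\phi$ and $\psi$ by $-W_\infty t$ and rescaling $t$ by $N_\infty$. This preserves (2) and $Z$, and replaces

$$N\to\frac N{N_\infty},\qquad W\to\frac{W-W_\infty}{N_\infty},\qquad \Omega_H\to\frac{a/r_H^2-W_\infty}{N_\infty}>0 .$$

In this frame $ZW$ is still decreasing.

**Theorem 3.** *For every $0<\alpha<1/2$ and $r_\infty>r_H$, exactly one steady field of the form (3) with flux $\Phi$ is regular on the future horizon and outgoing at infinity, up to a constant shift of $\chi$. It has*

$$\omega=\frac{\sqrt m\;\Omega_H}{\sqrt m+Z_\infty},\qquad P=2\Phi^2\Omega_H^2\frac{m\,Z_\infty}{(\sqrt m+Z_\infty)^2}, \tag{15}$$

*and $F^2\ge 2\Phi^2/(\pi RZ)^2>0$ on and everywhere outside the horizon.*

*Proof.* Conditions (10) and (11) with $Z_H=\sqrt m$ give (15). Since $ZW$ decreases and $Z$ increases,

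$$Z(W-\omega)\le Z_H(\Omega_H-\omega)=j .$$

Since $W\ge0$ and $Z\le Z_\infty$,

$$Z(W-\omega)\ge-Z_\infty\omega=-j .$$

Hence $\mathcal D\ge N^2$, and (7) gives the bound. ∎

## 4 FFE configurations for asymptotically flat 5D black holes

In five flat dimensions the impedance grows without bound. We study (5) under the following hypothesis.

**(H)** $Z$ is smooth and nondecreasing. As $x\to-\infty$, $Z\to Z_H>0$ and $Z',Z''$ decay exponentially. As $x\to+\infty$, $Z=c\,x\,(1+O(x^{-2}))$ with $c>0$, and this expansion may be differentiated twice.

Set $I=Z_H\Omega_H$. We call smooth data at a time $T$ *outgoing* if

$$(\omega,j)=(0,I)\ \text{ for } x\ll0,\qquad (\omega,j)=(0,0)\ \text{ for } x\gg0 .$$

Such data obey (10) near the hole and are untwisted far from it.

**Proposition 4.** *Assume (H). For all outgoing data and every fixed $x_0$,*

$$\int_T^t(\omega j)(t',x_0)\,dt'=\frac{I^2}{c}\log t+O(\sqrt{\log t}). \tag{16}$$

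*Moreover, $\omega$ and $j-I$ are square integrable on $[T,\infty)\times\mathcal K$ for every bounded interval $\mathcal K$.*

The proof is in Appendix A.1.

### 4.1 Hopf field

For the flat MP hole, $dx/dr=1+O(r^{-2})$ is analytic in $r^{-2}$ at infinity. A suitable origin of $x$ therefore gives (H) with $c=1$ and $I=\sqrt m\,\Omega_H$.

**Theorem 5.** *On every asymptotically flat MP black hole with equal spins and $0<\alpha<1/2$, there is an exact force-free field (3), defined for all $t\ge T$ with $T$ large, such that:*

1. *it is smooth in the exterior and on the future horizon;*
2. *it equals the static untwisted field for $x\ge t$;*
3. *it is magnetically dominated everywhere, with $F^2\ge\Phi^2/(\pi rZ)^2$;*
4. *the energy carried out through any fixed sphere up to time $t$ is*

$$\mathcal E(t)=2\Phi^2m\,\Omega_H^2\log t+O(\sqrt{\log t}). \tag{17}$$

*Proof.* Appendix A.2 constructs outgoing data whose evolution vanishes for $x\ge t$ and satisfies $\mathcal D\ge N^2/2$. With Theorem 1 and (7), this gives an exact solution with properties 2 and 3. Property 4 follows from (6) and (16).

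For property 1, finite propagation speed shows that for early advanced times $v$ the solution equals (12) with $\omega=0$. It thus has smooth data on a spacelike surface crossing the future horizon. The equation $\nabla\cdot(R^{-2}\kappa)=0$ is a linear wave equation for $\tilde\chi$ with smooth coefficients in $(v,r)$, so smoothness propagates. ∎

### 4.2 Vertical field

We now turn to the configuration of [9]. Put $\rho=r\sin\theta$, $z=r\cos\theta$ and $U=1-m/r^2$. To first order in $a$, the singly spinning metric is

$$ds^2=-U dt^2+\frac{dr^2}{U}+r^2d\theta^2+\rho^2(d\phi-Wdt)^2+z^2d\psi^2,\qquad W=\frac{ma}{r^4},$$

and $\Omega_H=a/m$. The vertical flux function is $\Psi=\rho^2$.

In [9], $\omega(\Psi)$ is fixed by a convergence condition, their Eq. (49). Multiplied by $\cos^2\theta/r^2$, it reads

$$m\,\frac{d}{d\Psi}\big(I^{(1)}\big)^2=4z^2\,\frac{d}{d\Psi}\big(\omega^{(1)}\Psi\big)^2 . \tag{18}$$

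Here $I^{(1)}$ and $\omega^{(1)}$ are their first-order current and angular velocity, which depend only on $\Psi$. Their next equation, from which the power and efficiency follow, is (18) with $z^2$ replaced by $m$.

However, $z$ varies along each flux surface, so (18) forces both derivatives to vanish. Regularity on the axis then gives $I^{(1)}=\omega^{(1)}=0$, contradicting the Znajek condition. The convergence condition therefore does not yield the reported solution.

To find the causal behaviour, take

$$F=d\Psi\wedge\kappa,\qquad \kappa=d\phi+d\chi,\qquad \chi(t,r,\theta)=O(a).$$

The force-free equations are $J\cdot\kappa=0$ and $J\cdot d\Psi=0$. The first holds at $a=0$, where $J=0$. It is even under $(a,\chi,\phi)\to-(a,\chi,\phi)$, so it has no first-order term. The second is

$$\nabla\cdot\big(|\nabla\Psi|^2\kappa_\perp\big)=0,$$

where $\kappa_\perp$ is the part of $\kappa$ orthogonal to $\nabla\Psi$.

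Let $l$ be proper poloidal length along a flux surface and set $dx=dl/\sqrt U$. The volume element is $\sqrt U\rho z\,|\nabla\Psi|^{-1}\,dt\,dl\,d\Psi\,d\phi\,d\psi$. The second equation therefore becomes (4) on each flux surface, with

$$Z=\rho z|\nabla\Psi|=2\Psi z\sqrt{1-\frac{m\Psi}{r^4}},\qquad dx=\sqrt{1-\frac{m\Psi}{r^4}}\;\frac{dz}{U},\qquad r^2=\Psi+z^2 . \tag{19}$$

The Poynting flux along the surfaces is $(2\pi)^2\,\omega j\,d\Psi$, and horizon regularity is again (10).

On the surfaces threading the hole, $0<\Psi<m$, hypothesis (H) holds with

$$c=2\Psi,\qquad Z_H=\frac{2\Psi(m-\Psi)}{\sqrt m}.$$

Proposition 4 then gives, at leading order in the spin and on each such surface,

$$\frac{d\mathcal E}{d\Psi}=\frac{8\pi^2\Omega_H^2}{m}\,\Psi(m-\Psi)^2\log t+O(\sqrt{\log t}). \tag{20}$$

The time-averaged power of the outgoing vertical jet thus tends to zero. The value $\omega/\Omega_H=(m-\Psi)/(2m-\Psi)$ of [9] follows from (10) and (11) if the growing impedance $2\Psi z$ is frozen at $z=\sqrt m$. It describes a jet that ends on an external load of that impedance.

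The same derivation applies in $D$ dimensions, with $U=1-m/r^{D-3}$ and $z^2d\psi^2$ replaced by $z^2d\Omega_{D-4}^2$. It gives $Z=\rho z^{D-4}|\nabla\Psi|$. For outgoing data define

$$E_+=\tfrac12\int_{x_0}^\infty\!\big(Z\omega^2+j^2/Z\big)dx,\qquad E_-=\tfrac12\int_{-\infty}^{x_0}\!\big(Z\omega^2+(j-I)^2/Z\big)dx .$$

By (5), $\dot E_+=(\omega j)(t,x_0)$, and $E_++E_--I\int_{x_0}^\infty j\,dx/Z$ is conserved. Cauchy–Schwarz gives

$$E_+\le C+I\Big(2E_+\int_{x_0}^\infty\frac{dx}Z\Big)^{1/2}.$$

For $D\ge6$ the last integral converges, so each flux surface extracts only a bounded energy.

### 4.3 Physical properties of the 5D magnetospheres

#### Energy flux

For the Kaluza–Klein solution the efficiency is

$$\bar\epsilon=\frac{\omega}{\Omega_H}=\frac{\sqrt m}{\sqrt m+Z_\infty}.$$

At fixed $m$ and $Z_\infty$ it does not depend on the spin. As $Z_\infty\to\sqrt m$, the circle becomes small compared with the four-dimensional horizon, and $\bar\epsilon$ tends to the BZ value $1/2$. For a large extra dimension, $P\simeq2\Phi^2m\Omega_H^2/Z_\infty$. This matches the rate of growth of the leading term in (17), with $t$ in place of $Z_\infty$.

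At fixed $m$, $\Phi$ and $Z_\infty$, the power (15) is exactly quadratic in $\Omega_H$, so no steeper dependence appears at high spin. The flux $\Phi$ is the same on the horizon as at infinity, and $P$ has a nonzero limit as $\alpha\to1/2$. There is no Meissner quenching.

In flat space, Proposition 4 shows that $\omega\to0$ and $j\to I$ in the mean. The field lines stop rotating, while the hole keeps losing angular momentum at the rate $2\Phi^2\sqrt m\,\Omega_H$.

#### Light surfaces

Light surfaces are the zeros of $|X|^2$. On the flat MP hole they solve

$$\omega^2r^4-r^2+m(1-a\omega)^2=0 .$$

For $0<\omega<\Omega_H$, the norm $|X|^2$ is positive on the horizon, negative where $W=\omega$, and positive at infinity. Both light surfaces therefore lie in the exterior. The steady solution crosses them smoothly, with $\mathcal D=j^2>0$ on each.

## 5 Discussion

Force-free fields do extract energy from five-dimensional black holes with two angular momenta, and for equal spins the process is exactly solvable over the whole subextremal range. The outcome is set by the impedance at large distance. A compact extra dimension gives steady power, and one infinite extra dimension gives logarithmic growth of the extracted energy. For the vertical field, two or more give a bounded energy on each flux surface.

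These results have limits. The exact fields are uncollimated winds, invariant under $SU(2)$ but not under $\xi$, and they require equal spins. The statements about the vertical jet hold at leading order in the spin, one flux surface at a time. We have not studied backreaction or stability outside the ansatz. At exact extremality $dx/dr$ acquires a double pole and the steady phase $\tilde\chi$ diverges logarithmically on the horizon, so that case is excluded.

Theorem 1 does not use the Einstein equations. It applies unchanged to a test field on any metric of the form (2), including equal-spin black holes in modified gravity. An exact solution with unequal spins remains open.

## A Estimates for the outgoing solutions

We set $m=1$ and assume (H). Write

$$y_\pm=Z^{-1/2}j\pm Z^{1/2}\omega,\qquad \gamma=\frac{Z'}{2Z}\ge0 .$$

Equations (5) become $Dy=0$, where

$$(Dy)_\pm=(\partial_t\pm\partial_x)y_\pm\pm\gamma\,y_\mp .$$

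The energy density is $|y|^2/4$ and its flux is $\omega j$.

Let $p=(1+x^2)^{-3/2}$, $S=t\partial_t+x\partial_x$ and $u=t-x$, and let $\|\cdot\|$ be the $L^2(dx)$ norm. By (H), $x\gamma$ is bounded, $(x\gamma)'=O(p)$, and $\gamma=1/(2x)+O(x^{-3})$ at $+\infty$. We may take $T\ge10$. Constants $C$ do not depend on $t$ or $T$. We use standard multiplier and vector field methods [16].

### A.1 The logarithmic law

**Lemma 6.** *If $D\delta=g$ and $\delta$ has compact spatial support on bounded time intervals, then*

$$\sup_{t\ge T}\|\delta\|^2+\int_T^\infty\!\!\int p\,|\delta|^2\le C\Big(\|\delta(T)\|^2+\int_T^\infty\!\!\int\frac{|g|^2}{p}\Big).$$

*Proof.* The function $h=Z^{-1}\int_x^\infty Zp\,dx'$ is positive and bounded, and $h'=-2\gamma h-p$. Put $M=2\sup h$. Multiply the two equations by $2(M\pm h)\delta_\pm$, add and integrate:

$$\frac d{dt}\int\sum_\pm(M\pm h)\delta_\pm^2+\int\big[p|\delta|^2+2\gamma h(\delta_++\delta_-)^2\big]=2\int\sum_\pm(M\pm h)\delta_\pm g_\pm .$$

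The right side is at most $\frac12\int p|\delta|^2+C\int|g|^2/p$. Integrating in time proves the claim. ∎

**A reference field.** Fix a smooth $\beta\ge0$ supported in $(0,1)$ with $\int\beta=1$. For $x>0$ define

$$K_\pm(t,x)=\int\beta(s)\,k_\pm(t-s,x)\,ds,\qquad k_\pm(\tau,x)=\sqrt{\frac{\tau\pm x}{\tau\mp x}}\;\mathbf 1_{\tau>x}.$$

These functions are smooth and vanish for $x\ge t$. Direct differentiation gives

$$(\partial_t\pm\partial_x)K_\pm=\frac{K_+-K_-}{2x}. \tag{21}$$

Since $k_+-k_-=2x/\sqrt{\tau^2-x^2}$ for $\tau>x$, we have for $1\le x\le t$

$$0\le K_+-K_-\le\frac{Cx}{\sqrt{t(1+u)}},\qquad K_+\le C\sqrt{\frac t{1+u}},\qquad 0\le K_-\le\sqrt{\frac ut}. \tag{22}$$

On bounded ranges of $x$, $K_\pm=1\pm x/t+O(t^{-2})$.

The kernels $k_\pm$ are scale invariant. Applying $\partial_t$ or $S$ to $K_\pm$ therefore only replaces $\beta$ by $\beta'$ or $(s\beta)'$. The bounds on $|K_+-K_-|$ and $|K_\pm-1|$ persist under both operations.

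Choose a smooth $\zeta(x)\in[0,1]$ equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Set

$$\hat y_\pm=IZ^{-1/2}\big[1+\zeta(K_\pm-1)\big].$$

By (21), the error $f=D\hat y$ is

$$f_\pm=IZ^{-1/2}\Big[\zeta\Big(\frac1{2x}-\gamma\Big)(K_+-K_-)\pm\zeta'(K_\pm-1)\Big].$$

It is supported in $1\le x\le t$, and

$$|f|+|\partial_tf|+|Sf|\le\frac{C\,x^{-5/2}}{\sqrt{t(1+u)}},\qquad \int\frac{|f|^2+|\partial_tf|^2+|Sf|^2}{p}\,dx\le\frac C{t^2}. \tag{23}$$

The integral bound follows by splitting the range at $x=t/2$.

**Proof of Proposition 4.** For outgoing data, $\delta=y-\hat y$ has compact spatial support and $D\delta=-f$. By Lemma 6 and (23), $\|\delta\|$ is bounded and $\iint p|\delta|^2<\infty$. On bounded intervals $\hat y_\pm-IZ^{-1/2}=O(1/t)$, which proves the second claim.

Equation (21) implies

$$\frac d{dt}\int_2^\infty\frac{K_+^2+K_-^2}{x}\,dx=\frac{K_+^2-K_-^2}{x}\Big|_{x=2}=\frac4t+O(t^{-2}).$$

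By (22) and (H), replacing $1/x$ by $c/Z$ changes the integral by $O(1)$. Therefore

$$\frac14\int_{x_0}^\infty|\hat y|^2dx=\frac{I^2}{c}\log t+O(1).$$

Adding $\delta$ changes this by $O(\sqrt{\log t})$. By energy conservation, the left side of (16) equals $\frac14\int_{x_0}^\infty|y|^2dx$ up to a constant. ∎

### A.2 Magnetic dominance

On the flat MP hole, choose the data $y(T)=\hat y(T)$. Then $\delta(T)=0$, and $y=\delta=0$ for $x\ge t$. Put $\eta=T^{-1/4}$. We show that $\mathcal D\ge N^2/2$ for large $T$.

Apply Lemma 6 to $\delta$, and to $\partial_t\delta$, whose initial value is $-f(T)$. Using the equation to recover $\partial_x\delta$, and then the Sobolev inequality, we obtain

$$\|\delta\|+\|\partial_x\delta\|+\sup|\delta|\le C\eta^2,\qquad \iint p|\delta|^2\le C\eta^4 . \tag{24}$$

Next,

$$(DS\delta)_\pm=-Sf_\pm-f_\pm\mp(x\gamma)'\delta_\mp,\qquad S\delta(T)=-Tf(T).$$

Lemma 6, (23) and (24) give $\|S\delta\|\le C$. With $H_\pm=\partial_x\delta_\pm+\gamma\delta_\mp$, the equation for $\delta$ yields

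$$S\delta_\pm=(x\mp t)H_\pm-x\gamma\,\delta_\mp-tf_\pm .$$

Hence

$$\|(t\mp x)H_\pm\|\le C . \tag{25}$$

**Wave zone, $x\ge t/2$.** For $t/2\le x\le t$ we have $\gamma\le C/t$, so (25) bounds $u\,\partial_x\delta_+$ in $L^2$ on this range. Integrating $\partial_x(u\delta_+^2)$ from the front $u=0$ gives

$$u\,\delta_+^2\le\|\delta\|^2+C\|\delta\|\le C\eta^2 .$$

Now integrate $(\partial_t-\partial_x)\delta_-=\gamma\delta_+-f_-$ backwards along $t+x=\text{const}$, until the ray meets the front or the initial slice. The ray stays in this zone, so

$$|\delta_+|\le\frac{C\eta}{\sqrt u},\qquad|\delta_-|\le\frac{C\eta\sqrt u}{t}. \tag{26}$$

By (22), $0\le\hat y_+\le C/\sqrt u$ and $0\le\hat y_-\le C\sqrt u/t$. Thus $Zy_+y_-\ge-C\eta$. Write

$$\mathcal D=N^2+Zy_+y_-+2Z^2W\omega-Z^2W^2 .$$

Here $ZW=O(t^{-3})$, and $|Z\omega|\le C\sqrt t$ because $y$ is bounded. Hence $\mathcal D\ge N^2-C\eta$. The same bound holds for $x\ge t$, where $y=0$.

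**Intermediate zone, $1\le x\le t/2$.** The errors in $j$ and $\omega$ are

$$\delta j=\tfrac12Z^{1/2}(\delta_++\delta_-),\qquad\delta\omega=\tfrac12Z^{-1/2}(\delta_+-\delta_-).$$

Their $x$-derivatives are the same expressions with $H_\pm$ in place of $\delta_\pm$. By (25), the $L^2$ norm of $H_\pm$ on this zone is at most $C/t$. By (26), $|\delta j|+Z|\delta\omega|\le C\eta$ at $x=t/2$.

Integrate $\partial_x(\delta j^2)$ and $\partial_x(\delta\omega^2)$ inwards from that point. Since $Z$ is increasing,

$$\delta j^2+Z^2\delta\omega^2\le C\eta^2+C\,Z(t/2)\,\frac{\|\delta\|}{t}\le C\eta^2 .$$

The reference values $\hat j$ and $Z\hat\omega$ are bounded in this zone. Because $k_+k_-=1$ and $k_+\ge k_-\ge0$, they satisfy $\hat j\ge I$ and $0\le Z\hat\omega\le\hat j$. Also $0\le ZW\le I$. Therefore $|ZW-Z\hat\omega|\le\hat j$, and again $\mathcal D\ge N^2-C\eta$.

**Horizon zone, $x\le1$.** Here $f=0$ and $\hat y_\pm=IZ^{-1/2}$, so

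$$\mathcal D=N^2+\big(I+ZW+\sqrt Z\,\delta_-\big)\big(I-ZW+\sqrt Z\,\delta_+\big).$$

By (24), the first factor is positive and bounded for large $T$. In the second, $I-ZW\ge0$. Integrating $(\partial_t+\partial_x)\delta_+=-\gamma\delta_-$ from the initial slice and using (9) gives

$$|\delta_+|\le C\eta^2\int_{-\infty}^x\gamma\,dx'=-\frac{C\eta^2}{4}\log(1-N^2)\le C'\eta^2N^2 .$$

Thus $\mathcal D\ge N^2(1-C\eta^2)$.

For $x\ge1$, $N^2$ is bounded below by a positive constant. The three zones together therefore give $\mathcal D\ge N^2/2$ once $T$ is large enough. ∎
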